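\documentclass[11pt]{article}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[top=1in, bottom=1in, left=1.2in, right=1.2in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\FL}{\mathcal{F}L}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\ls}{\lesssim}
\newcommand{\gs}{\gtrsim}
\newcommand{\p}{\partial}
\newcommand{\eps}{\epsilon}
\newcommand{\om}{\omega}
\newcommand{\Om}{\Omega}
\newcommand{\one}{\mathbf{1}}
\def\be{\begin{equation}}
\def\ee{\end{equation}}

\begin{document}
\title{Global well-posedness of the resonant Majda-Biello system on the real line beyond $H^{3/4}$}
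\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the Majda-Biello system
\[
u_t+u_{xxx}=-vv_x,\qquad v_t+4v_{xxx}=-(uv)_x,\qquad x\in\R,\ t\in\R,
\]
for which X.~Yang proved global well-posedness in $H^s$, $s\ge\frac34$. We show that the system is globally well-posed in the Fourier-Lebesgue space $\FL^{s,p}$, with a $C^2$ solution map, if and only if $p\ge2$ and $s\ge\frac12+\frac1{2p}$. Uniqueness is unconditional for $p<\infty$. This follows from a global theory in a single space of modulation type, which contains $H^{3/4}$ as well as data of infinite mass. On the Sobolev scale, we prove unconditional global well-posedness a power of a logarithm below $H^{3/4}$, and global well-posedness at generic data in $H^s$ for every $s\ge0$. The main new tool is the almost conservation of the mass in each frequency window of length $|\xi|^{-1/2}$.
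\end{abstract}

{\small
\noindent 2020 Mathematics Subject Classification. 35Q53; 35G55; 35D30.

\noindent Key words and phrases. Majda-Biello system; Global well-posedness; Fourier-Lebesgue spaces; Unconditional uniqueness.
}

\tableofcontents

\section{Introduction}
\subsection{Literature review and main results}
This paper is concerned with real-valued solutions $w=(u,v)$ of the Cauchy problem
\be\label{MB}
\left\{\begin{array}{rcl}
u_t+u_{xxx}&=&-vv_x,\\
v_t+\alpha v_{xxx}&=&-(uv)_x,\\
(u,v)|_{t=0}&=&\phi,
\end{array}\right.\qquad x\in\R,\ t\in\R.
\ee
Majda and Biello \cite{MB03} derived this system to describe the interaction of equatorial and barotropic Rossby waves. For the periodic problem, see \cite{Oh09,Oh09-2,GST15} and the recent work of Wang and Yang \cite{WY26}. On the line, the theory in $H^s$ depends on $\alpha\neq0$ as follows.

\textbf{Case 1: $\alpha=1$, $\alpha<0$ or $\alpha>4$.} The coupling creates no new resonance, and local well-posedness holds for $s>-\frac34$, as for the KdV equation \cite{KPV96,Oh09,YZ22}. For $\alpha=1$ these solutions are global \cite{Oh09-2}.

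\textbf{Case 2: $\alpha\in(0,4)\setminus\{1\}$.} There are two simple resonances. Oh \cite{Oh09} obtained global well-posedness for $s\ge0$.

\textbf{Case 3: $\alpha=4$.} The two resonances merge. Yang and Zhang \cite{YZ22} proved local well-posedness for $s\ge\frac34$, and the solution map is not $C^2$ for smaller $s$ \cite{YLZ24}. Yang \cite{Yan25} showed that the solutions are global for $\frac34\le s<1$, the range $s\geq 1$ being covered by the conservation laws. To our knowledge this is the best global result so far.

From now on $\alpha=4$. We write $\la\xi\ra=1+|\xi|$ and $\wh f(\xi)=\frac1{2\pi}\int e^{-ix\xi}f\,dx$. The same symbol denotes a space of functions and the corresponding space of real-valued pairs. The space $\FL^{s,p}$ has the norm $\|\la\xi\ra^s\wh\phi\|_{L^p}$, so that $\FL^{s,2}=H^s$. Solutions are always understood in the sense of distributions. The theorem of \cite{Yan25} is contained in the case $p=2$ of our main result.

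\begin{theorem}\label{Thm, main}
Let $1\le p\le\infty$ and $s\in\R$. The system \eqref{MB} with $\alpha=4$ is globally well-posed in $\FL^{s,p}$, with a $C^2$ solution map, if and only if
\be\label{range}
p\ge2\quad\text{and}\quad s\ge\frac12+\frac1{2p}.
\ee
In this range the solution map is real analytic. If in addition $p<\infty$, the solution belongs to $C(\R;\FL^{s,p})$ and is the only solution in $L^\infty_{loc}(\R;\FL^{s,p})$.
\end{theorem}

All the spaces in \eqref{range} lie in the space $\M$ with norm
\[
\|\phi\|_{\M}=\sup_{\xi\in\R}\ \la\xi\ra^{3/4}\Big(\int_{|\eta-\xi|\le\la\xi\ra^{-1/2}}|\wh\phi(\eta)|^2\,d\eta\Big)^{1/2}.
\]
This space also contains $B^{3/4}_{2,\infty}$, the compactly supported step functions, and the function with Fourier transform $\la\xi\ra^{-1/2}$, which is not in $L^2$. The linear flow $S(t)$ is not strongly continuous on $\M$ or $\FL^{s,\infty}$. In these spaces, continuity in time therefore refers to $S(-t)w(t)$.

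\begin{theorem}\label{Thm, M}
For every $\phi\in\M$, the system \eqref{MB} with $\alpha=4$ has a global solution $w$ with $S(-t)w(t)\in C(\R;\M)$. It is unique in the spaces $X^b$ of Definition \ref{Def, X}, and $\phi\mapsto w$ is real analytic from $\M$ to $L^\infty([-T,T];\M)$ for every $T$. Moreover:
\begin{enumerate}
\item[(a)] $\|w(t)\|_\M\le C(\delta,\|\phi\|_\M)\la t\ra^{\frac32+\delta}$ for every $\delta>0$.
\item[(b)] For $s\ge0$ and $2\le p\le\infty$, the continuity and analyticity statements also hold in $\M\cap\FL^{s,p}$.
\item[(c)] If $\phi\in\M\cap L^2$, then $w$ is the only solution in $L^\infty_{loc}(\R;\M\cap L^2)$.
\end{enumerate}
\end{theorem}

Among the spaces defined by the masses of frequency windows of this length, $\M$ is the largest one with a $C^2$ solution map; see Proposition \ref{Prop, sharp}.

If we only ask for continuous dependence, we can also go below $\frac34$ on the Sobolev scale. Call a weight $\om\ge1$ \emph{admissible} if it is even, nondecreasing on $[0,\infty)$, and $\om(2\xi+1)\le D\om(\xi)$ for $\xi\ge0$ and some constant $D$. Let $H^\om$ have the norm $\|\phi\|_\om=\|\om\wh\phi\|_{L^2}$, and put
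\[
\om_*(\xi)=\Big(\frac{\la\xi\ra}{\log(e+|\xi|)}\Big)^{3/4}.
\]
A \emph{weak solution} is any solution in $L^\infty_{loc}(I;L^2)$ on a time interval $I$. We use its weakly continuous representative.

\begin{theorem}\label{Thm, Sob}
Let $\alpha=4$ and let $\om$ be admissible, for instance $\om=\la\xi\ra^s$ with $s\ge0$. Every $\phi\in H^\om$ has a global weak solution. Every weak solution with this datum conserves the $L^2$ norm and is continuous with values in $H^\om$. Furthermore, there is a set $\G\subset L^2$, independent of $\om$ and invariant under the flow, with the following properties.
\begin{enumerate}
\item[(a)] Each $\phi\in\G$ has exactly one global weak solution $w$. If $\phi\in\G\cap H^\om$ and $\phi_n\to\phi$ in $H^\om$, then any global weak solutions with data $\phi_n$ converge to $w$ in $C([-T,T];H^\om)$ for every $T$.
\item[(b)] $\G\supset H^{\om_*}$. In particular, \eqref{MB} is unconditionally globally well-posed in $H^{\om_*}\supsetneq H^{3/4}$.
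\item[(c)] $\G\cap H^s$ is a dense $G_\delta$ subset of $H^s$ for every $s\ge0$.
\end{enumerate}
\end{theorem}

We do not identify $\G$, and we do not claim that the power of the logarithm is optimal. The necessity of \eqref{range} is proved for $C^2$ solution maps, which is the sense in which $\frac34$ is called sharp in \cite{YLZ24,Yan25}.

\subsection{Outline of the approach}
The resonant interaction couples $v$ at frequency $N$ with $u$ at frequency $2N$. Over a unit time it only involves a window of length $N^{-1/2}$, and it is perturbative when the $L^2$ norm on that window is small compared with $N^{-3/4}$. The $H^{3/4}$ norm sums the squares of these ratios over all windows, whereas $\M$ takes their supremum. We show that the supremum suffices. For the local theory, we use the Cauchy-Schwarz method of Kenig, Ponce and Vega \cite{KPV96} in a form that is pointwise in the frequency. One kernel then handles all the spaces above.

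No conservation law controls the $\M$ norm, so we follow the mass of every window separately. As in \cite{Yan25}, we weight $u$ by $a(\xi)$ and $v$ by $a(2\xi)$, so that the flux vanishes on the resonant set. This pairing, and the cubic correction in Section \ref{Sub, mass}, are Yang's adaptation of the I-method \cite{CKSTT03}. Here $a$ is a bump function on a single window. Combining the flux estimate with the local theory at a different scale, we control data of size $\eps$ up to time $\eps^{-7/3+}$. By scaling, any exponent larger than $2$ gives global solutions for large data. Frequency-localized energies appear in the work of Koch and Tataru \cite{KT07} on the cubic NLS. For that equation, Gr\"unrock \cite{Gru05} developed the Fourier-Lebesgue theory, and Oh and Wang \cite{OW20} obtained global bounds in modulation spaces from complete integrability, which we do not use.

For Theorem \ref{Thm, Sob}, we observe that the error left by the cubic correction is controlled by Hilbert's inequality, with no dispersive estimate. It can thus be applied to arbitrary weak solutions. Weak $L^2$ solutions of the KdV equation go back to Kato \cite{Kat83}, and their uniqueness to Zhou \cite{Zho97}; see \cite{BIT11} for the normal form approach. Our logarithmic gain is in the spirit of Yudovich \cite{Yud63}. The Baire category argument follows the one of Lions \cite{Lio96} for the two-dimensional Euler equations.

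\subsection{Organization of the paper}
Section \ref{Sec, me} sets up the function spaces and the modified masses. Section \ref{Sec, mpl} contains the kernel and multiplier estimates. In Section \ref{Sec, growth} we construct local solutions and bound the growth of the modified masses. The three theorems are proved in Section \ref{Sec, gwp}. The bilinear estimate behind the local theory is proved in Appendix \ref{Sec, bl}.

\section{Function spaces and modified masses}\label{Sec, me}
\subsection{The space $\M$ and its rescalings}
For $K>0$ define
\[
\ell_K(\xi)=\frac{K^{3/2}}{(K+|\xi|)^{1/2}},\quad I_K(\xi)=[\xi-\ell_K(\xi),\xi+\ell_K(\xi)],\quad
[F]_K=\sup_\xi\frac{\|F\|_{L^2(I_K(\xi))}}{\ell_K(\xi)^{3/2}}.
\]
We abbreviate $[F]=[F]_1$, so that $\|\phi\|_\M=[\wh\phi]$. The system is invariant under the scaling $w^\lambda(x,t)=\lambda^{-2}w(\lambda^{-1}x,\lambda^{-3}t)$, and
\be\label{scale}
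[\wh{\phi^\lambda}]_K=[\wh\phi]_{\lambda K}.
\ee

\begin{lemma}\label{Lemma, win}
If $E$ is an interval of length $r$ and $N\ge0$, then
\be\label{W1}
\int_{E\cap\{|\xi|\ge N\}}|F|^2\ls\ell_K(N)^2\big(r+\ell_K(N)\big)[F]_K^2.
\ee
Moreover,
\begin{align}
\int\la\xi\ra^{-c}|F|^2&\ls_c[F]^2&&(c>0),\label{W2}\\
[F]_K&\le(L/K)^{9/4}[F]_L&&(K\le L),\label{W3}\\
[F]_L&\ls L^{-3/2}(\log2L)^{1/2}[F]&&(L\ge1).\label{W4}
\end{align}
\end{lemma}
\begin{proof}
Cover the set in \eqref{W1} by windows $I_K(\xi)$ with centers in its closure, overlapping at most twice. Their total length is $O(r+\ell_K(N))$, and on each of them the mean of $|F|^2$ is at most $\ell_K(N)^2[F]_K^2$. This proves \eqref{W1}. In particular $\int|F|^2\ls[F]^2$ on each dyadic block $\la\xi\ra\sim2^j$, which gives \eqref{W2}. The bound \eqref{W3} follows from $\ell_K\le\ell_L\le(L/K)^{3/2}\ell_K$.

For \eqref{W4}, if $|\xi|\le2L$, then $\ell_L(\xi)\sim L$ and $I_L(\xi)$ meets $O(\log2L)$ dyadic blocks. If $|\xi|>2L$, then \eqref{W1} gives $\int_{I_L(\xi)}|F|^2\ls|\xi|^{-1}\ell_L(\xi)[F]^2\sim L^{-3}\ell_L(\xi)^3[F]^2$.
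\end{proof}

\subsection{Fourier restriction spaces}
The \emph{profile} of $w$ is $h=(f,g)=(e^{-it\xi^3}\wh u,\,e^{-4it\xi^3}\wh v)$. In terms of the profile, \eqref{MB} reads
\be\label{prof}
\left\{\begin{aligned}
\p_tf(\xi)&=-\frac{i\xi}2\int e^{it\Om_1}g(\eta)g(\xi-\eta)\,d\eta,&\quad\Om_1&=3\xi(\xi-2\eta)^2,\\
\p_tg(\xi)&=-i\xi\int e^{it\Om_2}f(\eta)g(\xi-\eta)\,d\eta,&\quad\Om_2&=-3\eta(\eta-2\xi)^2.
\end{aligned}\right.
\ee
Fix $b\in(\frac12,1)$. For a function $y$ on a compact time interval $J$, set
\be\label{Jnorm}
\|y\|_J^2=\frac1{|J|}\int_J|y|^2\,dt+|J|^{2b-1}\iint_{J\times J}\frac{|y(t)-y(t')|^2}{|t-t'|^{1+2b}}\,dt\,dt'.
\ee
This is the $H^b$ norm after $J$ is rescaled to unit length. Hence, uniformly in $J'\subset J$, we have $\sup_J|y|\ls\|y\|_J$, $\|y_1y_2\|_J\ls\|y_1\|_J\|y_2\|_J$ and $\|y\|_{J'}\ls\|y\|_J$. We also have
\be\label{osc}
\Big|\int_{t_0}^{t_1}e^{it\Om}y(t)\,dt\Big|\ls|J|\,\big\la|J|\Om\big\ra^{-b}\|y\|_J,\qquad t_0,t_1\in J,\ \Om\in\R.
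\ee
Indeed, for $|J|=1$ extend $y$ to $H^b(\R)$. The left side is then $\ls\int|\wh y(\tau)|\la\tau+\Om\ra^{-1}d\tau$, and the Cauchy-Schwarz inequality gives \eqref{osc}.

\begin{definition}\label{Def, X}
Let $F_J[w](\xi)=\|h(\xi,\cdot)\|_J$, where $h$ is the profile of $w$. The Banach space $X^b(J)$ consists of the real-valued pairs $w$ for which the norm $[F_J[w]]$ is finite.
\end{definition}

The function $F_J=F_J[w]$ is even and scales like $\wh\phi$. It dominates $|h|$ and, up to a constant depending on $J$, the H\"older seminorm of order $b-\frac12$ of $h$ in time. Also, $\|\la\xi\ra^sF_J\|_{L^2}$ is equivalent to the usual $X^{s,b}$ norm on $J$.

We recall the linear estimates of Kenig, Ponce and Vega \cite{KPV91}:
\[
\|\p_xe^{-t\p_x^3}\psi\|_{L^\infty_xL^2_t}+\||\p_x|^{1/4}e^{-t\p_x^3}\psi\|_{L^4_tL^\infty_x}\ls\|\psi\|_{L^2}.
\]
Since $b>\frac12$, they transfer to $X^{s,b}$. For $|J|=1$ we get
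\be\label{KPV}
\|w\|_{L^\infty_xL^2_t(J)}\ls\|\la\xi\ra^{-1}F_J\|_{L^2},\qquad\|w_x\|_{L^1_t(J)L^\infty_x}\ls\|\la\xi\ra^{3/4}F_J\|_{L^2}.
\ee
By \eqref{W2} and the first bound, every $w\in X^b(J)$ is locally square integrable in space-time. The nonlinear terms of \eqref{MB} are therefore well-defined distributions.

\subsection{The modified masses}\label{Sub, mass}
For a smooth, even, real function $a$, define
\[
E_a(w)=\int a(\xi)|\wh u(\xi)|^2+a(2\xi)|\wh v(\xi)|^2\,d\xi.
\]
On the plane $\Gamma=\{\xi_1+\xi_2+\xi_3=0\}$, with the measure $d\xi_2\,d\xi_3$, put
\[
\Om=\xi_1^3+4\xi_2^3+4\xi_3^3=-3\xi_1(\xi_2-\xi_3)^2,\qquad m_a=\xi_1a(\xi_1)+\xi_2a(2\xi_2)+\xi_3a(2\xi_3).
\]
Multiply \eqref{prof} by the conjugate profiles and symmetrize in $\xi_2,\xi_3$. For $a\in C_c^\infty$ this gives
\be\label{flux}
E_a(w(t_1))-E_a(w(t_0))=i\int_\Gamma m_a\int_{t_0}^{t_1}e^{it\Om}f(\xi_1,t)g(\xi_2,t)g(\xi_3,t)\,dt.
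\ee
Next, write $\Lambda(\sigma;f_1,f_2,f_3)=\int_\Gamma\sigma\prod_j\wh{f_j}(\xi_j)$, and define
\[
\sigma_a=m_a/\Om,\qquad\wt E_a(w)=E_a(w)-\Lambda(\sigma_a;u,v,v).
\]
When we differentiate $\wt E_a$, the cubic terms cancel and we are left with
\be\label{E2}
\frac d{dt}\wt E_a(w)=R_a(w):=\Lambda(\sigma_a;vv_x,v,v)+2\Lambda(\sigma_a;u,(uv)_x,v).
\ee
These identities are justified for rough solutions in Section \ref{Sec, growth}.

\section{Estimates on the multipliers}\label{Sec, mpl}
\subsection{The kernel of the bilinear estimate}
Fix $c$ with $0<c<2b-1$ and $c\le2-2b$. Let $Z=1+|\eta|+|\xi-\eta|$ and $\mu=\min\{|\eta|,|\xi-\eta|\}$. Define $k=k_0+\sum_\theta k_\theta$, where $\theta$ runs over $\{-1,\frac13,\frac12,\frac23,2\}$ and
\[
k_0(\xi,\eta)=\frac{\la\xi\ra}{Z}\big\la\la\xi\ra^2\mu\big\ra^{-c},\qquad
k_\theta(\xi,\eta)=\frac{|\xi|^{3/2}\,\one_{\{|\xi|\ge1,\ |\eta-\theta\xi|\le|\xi|/10\}}}{\big\la|\xi|^{1/2}(\eta-\theta\xi)\big\ra^{1+c}}.
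\]
The kernel $k$ is invariant under $\eta\mapsto\xi-\eta$. We have $k_0\le\la\mu\ra^{-c}$, and $|\xi|\sim|\eta|\sim|\xi-\eta|$ on the support of $k_\theta$. For $F,G\ge0$, set
\[
Q(F,G)(\xi)=\Big(\int k(\xi,\eta)F(\eta)^2G(\xi-\eta)^2\,d\eta\Big)^{1/2}.
\]

\begin{lemma}\label{Lemma, k}
For $j=1,2$ and all $\xi,\tau\in\R$,
\be\label{kest}
\int\frac{\xi^2}{k(\xi,\eta)\la\tau-\Om_j\ra^{2b}}\,d\eta\ls\la\tau\ra^c.
\ee
Consequently,
\be\label{TQ}
\int|\xi|\la\Om_j\ra^{-b}F(\eta)G(\xi-\eta)\,d\eta\ls Q(F,G)(\xi).
\ee
\end{lemma}
\begin{proof}
The bound \eqref{TQ} follows from \eqref{kest} with $\tau=0$ and the Cauchy-Schwarz inequality. Since $2b-c>1$, we have $\int\la y\ra^c\la\tau-y\ra^{-2b}dy\ls\la\tau\ra^c$. As $\Om_j$ is at most three-to-one in $\eta$, it suffices to check that
\be\label{kpt}
\xi^2/k\ls|\p_\eta\Om_j|\la\Om_j\ra^c
\ee
outside a set on which the integral of $\xi^2/k$ is $O(1)$. We compute
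\[
\p_\eta\Om_1=-12\xi(\xi-2\eta),\qquad\p_\eta\Om_2=-3(\eta-2\xi)(3\eta-2\xi).
\]
The critical points are $\eta=\theta\xi$, with $\theta=\frac12$ for $\Om_1$ and $\theta\in\{\frac23,2\}$ for $\Om_2$.
\begin{itemize}
\item \textbf{Case 1:} $|\xi|<1$. The set $|\eta|\le10$ contributes $O(1)$. For $|\eta|>10$, both $|\Om_j|$ and $|\p_\eta\Om_j|$ are $\gs|\xi\eta|$, while $\xi^2/k_0\sim\xi^2|\eta|^{1+c}\le|\xi\eta|^{1+c}$.
\item \textbf{Case 2:} $|\xi|\ge1$, and $\eta$ is at distance more than $|\xi|/10$ from the critical points. Then $|\p_\eta\Om_j|\gs|\xi|Z$ and $|\Om_j|\gs\xi^2\mu$, while $\xi^2/k_0\sim|\xi|Z\la\xi^2\mu\ra^c$.
\item \textbf{Case 3:} $|\xi|\ge1$ and $|\eta-\theta\xi|\le|\xi|/10$ for a critical point $\theta\xi$. Let $y=|\xi|^{1/2}(\eta-\theta\xi)$. Then $\xi^2/k\le|\xi|^{1/2}\la y\ra^{1+c}$, $|\p_\eta\Om_j|\sim|\xi|^{1/2}|y|$ and $|\Om_j|\gs y^2$. Hence \eqref{kpt} holds for $|y|\ge1$, and the set $|y|\le1$ contributes $O(1)$.\qedhere
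\end{itemize}
\end{proof}

\begin{lemma}\label{Lemma, Q}
Let $\|F\|$ denote either $[F]_L$ with $L\ge1$, or $\|\la\xi\ra^sF\|_{L^p}$ with $s\ge0$ and $2\le p\le\infty$. Then
\[
\|Q(F,G)\|\ls[F]\,\|G\|+\|F\|\,[G],
\]
with a constant independent of $L$.
\end{lemma}
\begin{proof}
In both cases $n\mapsto\||n|^{1/2}\|^2$ is a norm, so Minkowski's inequality applies to $Q^2$. We treat the pieces of $k$ separately.

\textbf{The kernel $k_0$.} By symmetry we may restrict to $|\eta|\le|\xi-\eta|$, where $|\xi|\le2|\xi-\eta|$. For fixed $\eta$ we have
\[
\big\|\one_{\{|\xi|\le2|\xi-\eta|\}}G(\xi-\eta)\big\|\ls\|G\|.
\]
This is clear for the weighted $L^p$ norm. For $[\cdot]_L$, apply \eqref{W1} to the translate of $I_L(\xi_0)$, with $N=\frac12(|\xi_0|-L)_+$, and note that $\ell_L(N)\ls\ell_L(\xi_0)$. The contribution to $\|Q\|^2$ is therefore $\ls\|G\|^2\int\la\eta\ra^{-c}F^2\ls\|G\|^2[F]^2$.

\textbf{The kernels $k_\theta$.} For $j\ge0$, let $T_j(\xi,\zeta)$ be the function $k_\theta(\xi,\eta)F(\eta)^2$, with $\eta=\xi-\zeta$, restricted to the set where $2^j\le\la|\xi|^{1/2}(\eta-\theta\xi)\ra<2^{j+1}$. Fix either $\xi$ or $\zeta$, of size $N$. Since $\theta\neq1$, the variable $\eta$ then lies in an interval of length $O(r)$, where $r=2^jN^{-1/2}$, and $|\eta|\sim N$. By \eqref{W1},
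\be\label{Schur}
\sup_\xi\int T_j\,d\zeta+\sup_\zeta\int T_j\,d\xi\ls2^{-cj}[F]^2.
\ee
As $\la\xi\ra\sim\la\zeta\ra$ on the support, Schur's test in $L^{p/2}$ and summation in $j$ settle the weighted $L^p$ norm.

For $[\cdot]_L$, let $I=I_L(\xi_0)$ and $\ell=\ell_L(\xi_0)$. It suffices to prove
\[
\int_I\int T_j(\xi,\zeta)G(\zeta)^2\,d\zeta\,d\xi\ls2^{-cj}\ell^3[F]^2[G]_L^2.
\]
If $|\xi_0|\le2L$, then $\ell\sim L$ and $|\zeta|\ls L$, so this follows from \eqref{Schur} and \eqref{W1}. Otherwise put $N=|\xi_0|$, and note that $\ell\gs N^{-1/2}$. Now $|\zeta|\sim N$, and $\zeta$ lies in an interval of length $O(\ell+r)$. On this set $\int G^2\ls\ell^2(\ell+r)[G]_L^2$. For fixed $\zeta$ and $\xi\in I$, the variable $\eta$ lies in an interval of length $O(\min\{\ell,r\})$, so
\[
\int_IT_j\,d\xi\ls2^{-cj}\min\{1,\ell/r\}[F]^2.
\]
The product of these two bounds is the required one.
\end{proof}

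\subsection{Key estimate on the multiplier $m_a$}
Fix a smooth even function $\chi$, nonincreasing in $|\xi|$, equal to $1$ on $[-1,1]$ and to $0$ outside $[-2,2]$. On $\Gamma$, let $\rho=1+|\xi_1|+|\xi_2|+|\xi_3|$.

\begin{lemma}\label{Lemma, m}
\begin{enumerate}
\item[(1)] Let $\om$ be admissible. Suppose that $a$ is constant on $[-1,1]$ and that $|a^{(j)}(\xi)|\ls\om(\xi)^2\la\xi\ra^{-j}$ for $j=0,1,2$. Then $|\sigma_a|\ls\om(\rho)^2\rho^{-2}$.
\item[(2)] For $N\ge10$ and $a_N(\xi)=\chi(N^{1/2}(|\xi|-N))$, we have $|m_{a_N}|\ls N\min\{1,|\Om|\}$.
\end{enumerate}
\end{lemma}
\begin{proof}
Put $x=\xi_2+\xi_3$, $y=\xi_2-\xi_3$ and $\psi(\xi)=\xi a(\xi)$. Then $\Om=3xy^2$. Since $\psi$ is odd,
\[
2m_a=\psi(x+y)+\psi(x-y)-2\psi(x)=\psi(y+x)-\psi(y-x)-2\psi(x).
\]
It follows that
\be\label{mtwo}
|m_a|\ls y^2\sup_{|\xi-x|\le|y|}|\psi''(\xi)|,\qquad|m_a|\ls|x|\sup_{|\xi|\le|x|+|y|}|\psi'(\xi)|.
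\ee

(1) We have $m_a=0$ if $|x|+|y|\le1$, and $\rho\sim|x|+|y|$ otherwise. If $|y|<|x|/2$, the first bound gives $|m_a|\ls y^2\om(\rho)^2/\rho$, and $|\Om|\sim\rho y^2$. If $|y|\ge|x|/2$, the second gives $|m_a|\ls|x|\om(\rho)^2$, and $|\Om|\sim|x|\rho^2$.

(2) Here $|\psi|\ls N$, $|\psi'|\ls N^{3/2}$ and $|\psi''|\ls N^2$. In particular $|m_{a_N}|\ls N$. If $m_{a_N}\ne0$, then $|x|\ge N/4$ or $|y|\ge N/4$. By \eqref{mtwo}, in the first case $|m_{a_N}|\ls N^2y^2\ls N|\Om|$, and in the second $|m_{a_N}|\ls N^{3/2}|x|\ls|\Om|$.
\end{proof}

\section{Growth estimates of the modified masses}\label{Sec, growth}
\subsection{Lifespan of local solutions}
\begin{proposition}\label{Prop, loc}
There is $\eps_0=\eps_0(b)>0$ with the following property. If $[\wh\phi]_K\le\eps_0$, and $J\ni0$ has length $K^{-3}$, then \eqref{MB} has a solution $w\in X^b(J)$, analytic in $\phi$, with
\be\label{locL}
[F_J]_L\ls[\wh\phi]_L\qquad\text{for all }L\ge K.
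\ee
Given $s\ge0$ and $2\le p\le\infty$, we can decrease $\eps_0$ so that also
\be\label{locp}
\|\la\xi/K\ra^sF_J\|_{L^p}\ls\|\la\xi/K\ra^s\wh\phi\|_{L^p},
\ee
with analytic dependence on $\phi\in\M\cap\FL^{s,p}$. On any interval, two solutions in $X^b$ which agree at one time coincide.
\end{proposition}
\begin{proof}
By scaling, assume $K=1$. Write the Duhamel formula as $w=S(t)\phi+B(w,w)$, where $B$ is symmetric and bilinear. By Appendix \ref{Sec, bl}, this formula is equivalent to \eqref{MB} for $w\in X^b(J)$, and
\be\label{BQ}
F_J[B(w,w')]\ls Q(F_J[w],F_J[w']).
\ee
Let $\|\cdot\|$ be one of the norms in Lemma \ref{Lemma, Q}, with $\|\wh\phi\|<\infty$. By that lemma, $B$ is bounded for the norm $[F_J]+\kappa\|F_J\|$, uniformly in $\kappa\ge0$ and $L$. Choose $\kappa>0$ with $\kappa\|\wh\phi\|\le\eps_0$. For small $\eps_0$, the Picard iterates converge in this norm. Their limit is analytic in $\phi$ and satisfies $[F_J]\ls\eps_0$. Lemma \ref{Lemma, Q} then gives $\|F_J\|\ls\|\wh\phi\|+\eps_0\|F_J\|$, which proves \eqref{locL} and \eqref{locp}.

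For uniqueness, let $w\in X^b(J)$ with $J$ arbitrary. If $J'\subset J$ has length $K^{-3}$, then $[F_{J'}]_K\ls[F_J]_K$, and this tends to $0$ as $K\to\infty$ by \eqref{W4}. After rescaling, any two solutions are therefore small on every such $J'$, where the contraction estimate applies.
\end{proof}

The spaces $X^b$ decrease with $b$, so the solution does not depend on $b$. Solutions on adjacent intervals which agree at the common endpoint form a solution in $X^b$ of the union, because $\frac12<b<1$.

\subsection{Key growth estimate on frequency windows}
Let $a_0=\chi(\cdot/10)$, and let $a_N$ be as in Lemma \ref{Lemma, m}. Define
\[
\E(w)=\max\Big\{E_{a_0}(w),\ \sup_{N\ge10}N^{3/2}E_{a_N}(w)\Big\}.
\]
By \eqref{W1} and a covering argument, $\E(w)\sim\|w\|_\M^2$.

\begin{proposition}\label{Prop, flux}
If $w\in X^b(J)$ is a solution and $t_0,t_1\in J$, then
\[
|\E(w(t_1))-\E(w(t_0))|\ls|J|^{1-b}[F_J]^3,
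\]
with a constant independent of $J$.
\end{proposition}
\begin{proof}
Write $F=F_J$. We first justify \eqref{flux}. By Lemma \ref{Lemma, bl} and scaling, for almost every $\xi$ the equations \eqref{prof} hold in $H^{b-1}(J)$, as limits of truncated integrals. Since $1-b<\frac12$, they can be paired with $\one_{[t_0,t_1]}\overline{h(\xi,\cdot)}\in H^{1-b}$. After the time integration, the integrals in $(\xi,\eta)$ over bounded $\xi$ converge absolutely, by \eqref{osc}, \eqref{TQ} and Lemma \ref{Lemma, Q}. They can thus be added and symmetrized.

From \eqref{flux} and \eqref{osc},
\[
|E_a(w(t_1))-E_a(w(t_0))|\ls|J|^{1-b}\int_\Gamma|m_a||\Om|^{-b}F(\xi_1)F(\xi_2)F(\xi_3).
\]
\begin{itemize}
\item \textbf{Case 1:} $a=a_0$. We have $|m_a|\ls\min\{1,\rho^{-2}|\Om|\}$ by Lemma \ref{Lemma, m}(1), so $|m_a||\Om|^{-b}\ls\rho^{-2b}$. On the support of $m_a$, some $|\xi_j|$ is at most $20$. By the Cauchy-Schwarz inequality and \eqref{W2}, the integral is
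\[
\ls\int_{|\xi|\le20}F\ \int\la\xi\ra^{-2b}F^2\ls[F]^3.
\]
\item \textbf{Case 2:} $a=a_N$. Let $S_N$ be the union of the supports of $a_N$ and $a_N(2\,\cdot)$. It consists of four intervals of length $O(N^{-1/2})$ on which $|\xi|\sim N$. Lemma \ref{Lemma, m}(2) gives
\[
|m_a||\Om|^{-b}\ls\la\Om\ra^{-b}\sum_{j=1}^3|\xi_j|\one_{S_N}(\xi_j).
\]
In the $j$-th term put $\xi=-\xi_j$. Then $\Om$ becomes $\Om_1$ if $j=1$, and $\Om_2$ otherwise. By \eqref{TQ}, \eqref{W1} and Lemma \ref{Lemma, Q}, the integral is
\[
\ls\int_{S_N}F\,Q(F,F)\ls N^{-3/2}[F]\,[Q(F,F)]\ls N^{-3/2}[F]^3.
\]
\end{itemize}
Taking the supremum over the windows completes the proof.
\end{proof}

\subsection{Growth estimate for weak solutions}
If $w$ is a weak solution, then $|\wh w|*|\wh w|$ is bounded, locally uniformly in time. Hence \eqref{prof} holds with absolutely convergent integrals. For almost every $\xi$, the profile is locally Lipschitz in time with constant $O(|\xi|)$.

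We will use the following fact.
\be\label{tight}
\begin{gathered}
\text{Every compact subset of $H^\om$ is bounded in $H^{\om'}$}\\
\text{for some admissible $\om'$ with $\om'/\om\to\infty$.}
\end{gathered}
\ee
To see this, choose $N_1\ge1$ and $N_{j+1}\ge4N_j$ so that the tails $|\xi|\ge N_j$ have $H^\om$ norm at most $4^{-j}$ on the compact set. Then multiply $\om$ by $2^j$ for $N_j\le|\xi|<N_{j+1}$.

\begin{proposition}\label{Prop, weak}
Every weak solution conserves the $L^2$ norm. If $\om$ is admissible and $\phi\in H^\om$, then every weak solution with datum $\phi$ is continuous in $H^\om$ and satisfies
\be\label{Hom}
\|w(t)\|_\om\le Ce^{C|t|}\|\phi\|_\om,
\ee
where $C$ depends only on $D$ and on an upper bound for $\|\phi\|_{L^2}$.
\end{proposition}
\begin{proof}
\textbf{Step 1.} For $a$ and $\om$ as in Lemma \ref{Lemma, m}(1), we claim that
\be\label{34}
|\Lambda(\sigma_a;u,v,v)|\ls\|w\|_{L^2}\|w\|_\om^2,\qquad|R_a(w)|\ls\|w\|_{L^2}^2\|w\|_\om^2,
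\ee
even with absolute values inside the integrals. The two largest $\la\xi_j\ra$ are comparable to $\rho$, so
\[
|\sigma_a|\ls\rho^{-2}\sum_{i<j}\om(\xi_i)\om(\xi_j).
\]
The first bound follows from the Cauchy-Schwarz inequality, as $\la\xi\ra^{-2}\in L^2$. For the second, let $P=|\wh w|*|\wh w|$. Then $\|P\|_{L^\infty}\ls\|w\|_{L^2}^2$ and $\|\om P\|_{L^\infty}\ls\|w\|_{L^2}\|w\|_\om$. Up to a permutation of the frequencies, each term of $R_a$ is bounded by a constant times
\[
\sum_{i<j}\int_\Gamma\om(\xi_i)\om(\xi_j)P(\xi_1)\frac{|\wh w(\xi_2)||\wh w(\xi_3)|}{|\xi_2|+|\xi_3|}.
\]
We put $P$ or $\om P$ in $L^\infty$. Hilbert's inequality says that the kernel $(|\xi_2|+|\xi_3|)^{-1}$ is bounded on $L^2$, and \eqref{34} follows.

\textbf{Step 2.} Take $\om=1$ and let $a\in C_c^\infty$ be constant on $[-1,1]$. All the integrals in \eqref{flux} and \eqref{E2} converge absolutely. Since the profile is Lipschitz in time, both identities hold for weak solutions by Fubini's theorem.

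Now let $a=\chi(\cdot/N)$. Then $|\sigma_a|\ls\rho^{-2}$ uniformly in $N\ge1$, and $\sigma_a\to0$ pointwise as $N\to\infty$. By dominated convergence, the time integral of \eqref{E2} yields $\|w(t)\|_{L^2}=\|\phi\|_{L^2}$ for every $t$. Together with weak continuity, this gives continuity in $L^2$. Adding a constant to $a$ does not change $m_a$, so \eqref{E2} now also holds when $a$ is constant near infinity.

\textbf{Step 3.} Let $\om_n(\xi)=\om(\min\{|\xi|,n\})$, which is admissible with the same $D$. Define
\[
a(\xi)=\om_n(1)^2\chi(\xi)+\sum_{j\ge1}\om_n(2^j)^2\big(\chi(2^{-j}\xi)-\chi(2^{1-j}\xi)\big).
\]
Then $a\sim\om_n^2$, the function $a$ is constant near infinity, and Lemma \ref{Lemma, m}(1) applies uniformly in $n$. By scaling we may assume that $\|\phi\|_{L^2}$ is small in terms of $D$. Then \eqref{34} gives $\wt E_a(w)\sim\|w\|_{\om_n}^2$ and $|\frac d{dt}\wt E_a|\ls\wt E_a$. Gronwall's inequality and the limit $n\to\infty$ prove \eqref{Hom}.

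Finally, by \eqref{tight} and \eqref{Hom}, $w$ is locally bounded in some $H^{\om'}$ with $\om'/\om\to\infty$. Being continuous in $L^2$, it is continuous in $H^\om$.
\end{proof}

\section{Global well-posedness}\label{Sec, gwp}
\subsection{Global solutions in $\M$}
\begin{proposition}\label{Prop, long}
If $\|\phi\|_\M\le\eps$ and $\eps$ is small in terms of $b$, then the solution exists and satisfies $\|w(t)\|_\M\ls\eps$ for $|t|\le c_b\,\eps^{-1-4b/3}$, where $c_b>0$.
\end{proposition}
\begin{proof}
We have $\E(\phi)\le C_0\eps^2$. Suppose that $\E(w(t))\le2C_0\eps^2$ at some time $t$, so that $\|w(t)\|_\M\le C_1\eps$. Put $K=(C_1\eps/\eps_0)^{4/9}\le1$. By \eqref{W3}, $[\wh w(t)]_K\le\eps_0$. Proposition \ref{Prop, loc} therefore continues the solution to an interval $J$ with endpoint $t$ and length
\[
|J|=K^{-3}\sim\eps^{-4/3}.
\]
Moreover, \eqref{locL} with $L=1$ gives $[F_J]\ls\eps$. By Proposition \ref{Prop, flux}, $\E$ changes on $J$ by $O(|J|^{1-b}\eps^3)$. We can repeat this step $\gs|J|^{b-1}\eps^{-1}$ times before $\E$ exceeds $2C_0\eps^2$. This covers a time $\gs|J|^b\eps^{-1}\sim\eps^{-1-4b/3}$ in each direction.
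\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm, M}, except part (c)]
Fix $b\in(\frac34,1)$ and let $\|\phi\|_\M\le A$. By \eqref{scale} and \eqref{W4},
\[
\|\phi^L\|_\M\le\eps:=CAL^{-3/2}(\log2L)^{1/2},
\]
which is small for large $L$. Apply Proposition \ref{Prop, long} to $\phi^L$ and undo the scaling. The solution $w$ then exists for
\[
|t|\le c_bL^{-3}\eps^{-1-4b/3}=c(A,b)\,L^{2b-\frac32}(\log2L)^{-\frac12-\frac{2b}3}.
\]
Since $b>\frac34$, the right side tends to infinity with $L$, so $w$ is global. On the same time interval, \eqref{W3} gives
\[
\|w(t)\|_\M\le L^{9/4}[\wh w(t)]_L\ls AL^{3/4}(\log2L)^{1/2}.
\]
Taking $b$ close to $1$ proves (a).

By (a) and \eqref{W4}, for $\|\phi\|_\M\le A$ the interval $[-T,T]$ is covered by finitely many applications of Proposition \ref{Prop, loc} with a single $K=K(A,T,s,p)$. This gives the analyticity. Together with \eqref{locp} and the H\"older continuity of the profile, it also gives the continuity in time and part (b).
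\end{proof}

\subsection{Unconditional uniqueness}
\begin{proof}[Proof of Theorem \ref{Thm, M}(c)]
Take $b=\frac23$ and $c=\frac14$. By Proposition \ref{Prop, loc}, it suffices to show that any solution $w\in L^\infty_{loc}(\M\cap L^2)$ belongs locally to $X^b$. By scaling, \eqref{W4} and time translation, we may assume that $J=[0,1]$ and $\sup_J\|w(t)\|_\M\le\eps$, with $\eps$ small. Write $F=F_J[w]$.

\textbf{Step 1.} The profile is Lipschitz in time with constant $O(|\xi|)$. Interpolating between $L^2(J)$ and $H^1(J)$, and using Young's inequality, we get
\[
F(\xi)^2\ls_w\|h(\xi,\cdot)\|_{L^2(J)}^2+|\xi|^{4/3}\|h(\xi,\cdot)\|_{L^2(J)}^{2/3}\ls\la\xi\ra^2\|h(\xi,\cdot)\|_{L^2(J)}^2+\la\xi\ra.
\]
Thus $[\la\xi\ra^{-1}F]<\infty$. For $n\ge1$, the function $G=\la\xi/n\ra^{-1}F$ therefore has $[G]<\infty$. We will prove, uniformly in $n$, that
\be\label{Gabs}
[G]^2\ls\eps^2+\eps^2[G]^2.
\ee
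For small $\eps$ this gives $[G]\ls\eps$. Letting $n\to\infty$, we conclude that $w\in X^b(J)$.

\textbf{Step 2.} Let
\[
e(\eta,t)=|h(\eta,t)|^2+\int_J\frac{|h(\eta,t)-h(\eta,t')|^2}{|t-t'|^{1+2b}}\,dt',
\]
so that $F(\eta)^2=\int_Je(\eta,t)\,dt$. We apply Lemma \ref{Lemma, bl} to \eqref{prof}, and use the product rule for differences in \eqref{Jnorm}. By the symmetry of $k$,
\[
F(\xi)^2\ls|\wh\phi(\xi)|^2+\int_J\int k(\xi,\eta)\,e(\eta,t)\,|\wh w(\xi-\eta,t)|^2\,d\eta\,dt.
\]
Integrate over $I=I_1(\xi_0)$ and put $N=\la\xi_0\ra$. Since $\la\eta/n\ra/\la\xi_0/n\ra\le1+|\eta|/N$, we obtain
\[
\int_IG^2\ls\eps^2N^{-3/2}+\int\Big(1+\frac{|\eta|}N\Big)^2\kappa(\eta)G(\eta)^2\,d\eta,
\]
where
\[
\kappa(\eta)=\sup_{t\in J}\int_Ik(\xi,\eta)|\wh w(\xi-\eta,t)|^2\,d\xi.
\]
To prove \eqref{Gabs}, it remains to bound the integral in $\eta$ by $C\eps^2N^{-3/2}[G]^2$. We split $k$ into three parts and use \eqref{W1} throughout.
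\begin{itemize}
\item \textbf{Case 1:} the kernels $k_\theta$. Here $|\eta|\sim|\xi-\eta|\sim N$, and the contribution to $\kappa$ is $\ls\eps^2\la N^{1/2}(\eta-\theta\xi_0)\ra^{-1-c}$. Summation over windows of length $N^{-1/2}$ gives the bound.

\item \textbf{Case 2:} the kernel $k_0$, where $\la\xi-\eta\ra\ge N/10$. Here $Z\sim\la\xi-\eta\ra\sim N+|\eta|$ and $\la\mu\ra\gs\la\eta\ra$. The contribution to $\kappa$ is
\[
\ls\frac{N\la\eta\ra^{-c}}{N+|\eta|}\cdot\frac{\eps^2N^{-1/2}}{N+|\eta|}=\eps^2N^{-3/2}\Big(1+\frac{|\eta|}N\Big)^{-2}\la\eta\ra^{-c},
\]
and we conclude by \eqref{W2}.

\item \textbf{Case 3:} the kernel $k_0$, where $\la\xi-\eta\ra<N/10$. Here $|\eta|\sim N$ and $\mu=|\xi-\eta|$. Put $z=\xi_0-\eta$. Then $\int_I|\wh w(\xi-\eta,t)|^2d\xi\ls\eps^2\la z\ra^{-3/2}$. For $|z|\le2N^{-1/2}$ we use $k_0\le1$, which gives the bound directly. For $|z|\sim r\ge2N^{-1/2}$ we have $k_0\ls(N^2r)^{-1/4}$, and the integral of $G^2$ over this set is $\ls rN^{-1}[G]^2$. Summing over dyadic $r$ gives
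\[
\eps^2N^{-3/2}[G]^2\sum_rr^{3/4}\la r\ra^{-3/2}\ls\eps^2N^{-3/2}[G]^2.\qedhere
\]
\end{itemize}
\end{proof}

\subsection{Proof of the main theorem}
We first prove the necessary conditions, by testing the second Picard iterate as in \cite{Oh09,YLZ24}. Let $A_j=[j^{2/3},(j+1)^{2/3}]$ for $j\ge0$. These intervals have length comparable to $\la\xi\ra^{-1/2}$.

\begin{proposition}\label{Prop, sharp}
Let $Y\hookrightarrow\mathcal S'$ be a Banach space of data which contains all $\phi$ with $\wh\phi$ bounded and compactly supported. Suppose that, for some $t\ne0$, the map $\phi\mapsto w(t)$ on such data extends to a $C^2$ map from a neighborhood of $0$ in $Y$ into $Y$.
\begin{enumerate}
\item[(1)] If $Y=\FL^{s,p}$, then \eqref{range} holds.
\item[(2)] If $\|\phi\|_Y$ is a nondecreasing function of the numbers $\|\wh\phi\|_{L^2(A_j)}$, then $Y\subset\M$.
\end{enumerate}
\end{proposition}
\begin{proof}
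On such data the flow is analytic, with second derivative $2B(S\phi,S\phi')(t)$ at the origin. Hence
\be\label{C2}
\|B(S\phi,S\phi')(t)\|_Y\ls\|\phi\|_Y\|\phi'\|_Y.
\ee
For an interval $E$, let $e_E$ have Fourier transform $\one_{E\cup(-E)}$. Take $\phi=(e_{E_1},0)$ and $\phi'=(0,e_{E_2})$. If $|t\Om_2|\le1$ throughout the integral in \eqref{prof}, then $|\int_0^te^{it'\Om_2}dt'|\sim |t|$ and there is no cancellation in $\eta$. Let $N$ be large, and let $\gamma>0$ be small in terms of $t$.

First let $r=\gamma N^{-1/2}$, $E_2=[N-r,N+r]$ and $E_1=2E_2$. For $\xi\in E_2$, the integral is over $\eta\in\xi+E_2$, where $|\Om_2|\ls\gamma^2$. The Fourier transform of the left side of \eqref{C2} thus has modulus $\gs Nr$ on $\pm E_2$. In both cases of the proposition, \eqref{C2} gives
\be\label{low}
\|(e_{E_1},0)\|_Y\gs N^{1/2}.
\ee
For $Y=\FL^{s,p}$ this says that $s-\frac1{2p}\ge\frac12$. In case (2), for large $j$ choose $N$ so that $E_1\subset A_j$. Comparing any $\phi\in Y$ with a multiple of $(e_{E_1},0)$, we find $\|\phi\|_Y\gs N^{3/4}\|\wh\phi\|_{L^2(A_j)}$. The remaining finitely many $j$ only affect the constant, so $Y\subset\M$.

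Next let $E_1=[0,\gamma N^{-2}]$ and $E_2=[N-2,N+2]$. For $|\xi-N|\le1$ we have $|\Om_2|\ls\gamma$, and the modulus is $\gs N^{-1}$. For $Y=\FL^{s,p}$, \eqref{C2} gives $N^{s-1}\ls N^{s-2/p}$, that is, $p\ge2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm, main}]
Necessity is Proposition \ref{Prop, sharp}(1). Under \eqref{range}, H\"older's inequality on each window gives $\FL^{s,p}\subset\M$. Global well-posedness and analyticity then follow from Theorem \ref{Thm, M}(b). If $p<\infty$, then $S(t)$ is strongly continuous on $\FL^{s,p}$. Also $\FL^{s,p}\subset L^2$, because $s>\frac12-\frac1p$. The last assertion thus follows from Theorem \ref{Thm, M}(c).
\end{proof}

\subsection{Well-posedness below $H^{3/4}$ on the Sobolev scale}
\begin{lemma}\label{Lemma, cpt}
Let $w_n$ be global weak solutions with $w_n(0)\to\phi$ in $H^\om$. Then a subsequence converges in $C([-T,T];H^\om)$, for every $T$, to a global weak solution with datum $\phi$.
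\end{lemma}
\begin{proof}
By \eqref{tight} and \eqref{Hom}, the $w_n$ are bounded in $L^\infty([-T,T];H^{\om'})$, where $\om'/\om\to\infty$. Their time derivatives are bounded in $H^{-3}$. By the Arzel\`a-Ascoli theorem, a subsequence converges in $C([-T,T];L^2_{loc})$ for every $T$. The limit $w$ is a weak solution with datum $\phi$.

By Proposition \ref{Prop, weak}, $w$ and the $w_n$ conserve the $L^2$ norm, and $\{w(t):|t|\le T\}$ is compact in $L^2$. Thus $\|w_n(t)\|_{L^2}\to\|w(t)\|_{L^2}$ and $(w_n(t)-w(t),w(t))_{L^2}\to0$, both uniformly in $t$. Hence $w_n\to w$ in $C([-T,T];L^2)$. The bound in $H^{\om'}$ upgrades this to convergence in $C([-T,T];H^\om)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm, Sob}]
\textbf{Step 1: existence.} Let $\phi_N$ have Fourier transform $\one_{[-N,N]}\wh\phi$. By Theorem \ref{Thm, M}(b), it generates a solution $W_N\in C(\R;H^\infty)$. Lemma \ref{Lemma, cpt} gives a global weak solution with datum $\phi$. Conservation and continuity are in Proposition \ref{Prop, weak}. In particular, any weak solution on a compact interval extends to a global one.

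\textbf{Step 2: comparison with smooth solutions.} Let $w$ be a weak solution, and let $W=(U,V)\in C(\R;H^\infty)$ be a solution. We test the equation for $w$ against $W$, and use that both conserve the $L^2$ norm. This yields
\[
\frac d{dt}\int(u-U)^2+(v-V)^2\,dx=-\int U_x(v-V)^2+2V_x(u-U)(v-V)\,dx.
\]
Therefore
\be\label{ws}
\sup_{|t|\le T}\|w(t)-W(t)\|_{L^2}\le\|w(0)-W(0)\|_{L^2}\exp\Big(C\int_{-T}^T\|W_x\|_{L^\infty}dt\Big).
\ee

Let $A=1+\|W(0)\|_{H^{3/4}}$. In the rest of this step, constants may depend on $T$ and on a bound for $\|W(0)\|_{L^2}$. By \eqref{Hom}, $\|W(t)\|_{H^{3/4}}\ls A$ for $|t|\le T$. The rescaled data at these times satisfy
\[
\|W(t)^K\|_{H^{3/4}}\ls K^{-3/2}+K^{-9/4}A,
\]
which is small if $K$ is a large multiple of $A^{4/9}$. Apply \eqref{locp} with $(s,p)=(\frac34,2)$ to the rescaled solution, and then \eqref{KPV}. The integral $\int\|W_x\|_{L^\infty}dt$ is scale invariant, so it is $O(1)$ on every interval of length $K^{-3}$ that meets $[-T,T]$. Hence
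\be\label{Lip}
\int_{-T}^T\|W_x\|_{L^\infty}dt\ls K^3\ls A^{4/3}.
\ee

\textbf{Step 3: uniqueness in $H^{\om_*}$.} Let $\phi\in H^{\om_*}$. Then $\|\phi-\phi_N\|_{L^2}\ls N^{-1/2}$. By dominated convergence,
\[
\|\phi_N\|_{H^{3/4}}=o\big((\log N)^{3/4}\big).
\]
For any global weak solution $w$ with datum $\phi$, \eqref{ws} and \eqref{Lip} give
\[
\sup_{|t|\le T}\|w(t)-W_N(t)\|_{L^2}\ls N^{-1/2}e^{o(\log N)}\to0.
\]
Thus $w$ is unique.

\textbf{Step 4: the set $\G$.} For $\phi\in L^2$ and an integer $T\ge1$, define
\[
d_T(\phi)=\sup\ \max_{|t|\le T}\|w(t)-w'(t)\|_{L^2}.
\]
The supremum is over pairs of global weak solutions such that $w(0)=\phi$ and $w(t_0)=w'(t_0)$ for some $|t_0|\le T$.

The function $d_T$ is upper semicontinuous on $L^2$. Indeed, let $\phi_n\to\phi$, and let $(w_n,w_n')$ be such pairs, meeting at times $t_n$. Pass to a subsequence with $t_n\to t_0$. Apply Lemma \ref{Lemma, cpt} first to $w_n$ and then to $w_n'(t_n+\cdot)$. Along a further subsequence, the pairs converge in $C([-T,T];L^2)$ to a pair allowed in the definition of $d_T(\phi)$.

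It follows that
\[
\G=\bigcap_{T,j\ge1}\{\phi\in L^2:d_T(\phi)<1/j\}
\]
is a $G_\delta$ subset of $L^2$. It consists of the data whose solution agrees with no other global weak solution at any time. In particular, $\G$ is invariant under the flow, and its points have unique solutions. Part (a) now follows from Lemma \ref{Lemma, cpt}. Since weak solutions stay in $H^{\om_*}$ if they start there, Step 3 gives (b). Finally, $\G\cap H^s$ is a $G_\delta$ subset of $H^s$ which contains $H^\infty$. This proves (c).
\end{proof}

\appendix
\section{Bilinear estimates for local solutions}\label{Sec, bl}
\begin{lemma}\label{Lemma, bl}
Let $J\ni0$ have length $1$. Fix $\xi\in\R$ and $j\in\{1,2\}$. Suppose that $H(\eta,t)$ is measurable and
\[
A^2:=\int k(\xi,\eta)\|H(\eta,\cdot)\|_J^2\,d\eta<\infty.
\]
Then the integral $\mathcal N(t)=\xi\int e^{it\Om_j}H(\eta,t)\,d\eta$ converges in $H^{b-1}(J)$, as a limit of integrals over bounded sets, and
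\[
\|\mathcal N\|_{H^{b-1}(J)}+\Big\|\int_0^t\mathcal N\,dt'\Big\|_J\ls A.
\]
\end{lemma}
\begin{proof}
Extend $H(\eta,\cdot)$ to $H^b(\R)$ by a bounded linear operator, and let $\wt H$ be its Fourier transform in time. Assume first that $H$ has bounded support in $\eta$. The Cauchy-Schwarz inequality and \eqref{kest} give
\[
\Big|\xi\int\wt H(\eta,\tau-\Om_j)\,d\eta\Big|^2\ls\la\tau\ra^c\int k(\xi,\eta)\la\tau-\Om_j\ra^{2b}|\wt H(\eta,\tau-\Om_j)|^2\,d\eta.
\]
Multiply by $\la\tau\ra^{2b-2}$, use $c\le2-2b$, and integrate in $\tau$. This proves $\|\mathcal N\|_{H^{b-1}}\ls A$. The same bound, applied to the tails in $\eta$, gives the convergence in general. Finally, integration from $0$ to $t$ maps $H^{b-1}(J)$ boundedly into $H^b(J)$, since $\frac12<b<1$.
\end{proof}

For $w,w'\in X^b(J)$, Lemma \ref{Lemma, Q} shows that $Q(F_J[w],F_J[w'])$ is finite almost everywhere. We apply Lemma \ref{Lemma, bl} to the products of profiles in \eqref{prof}, and use the algebra property of $\|\cdot\|_J$. This defines $B(w,w')$ and proves \eqref{BQ}.

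It remains to identify $B$ with the Duhamel term of \eqref{MB}. Let $w_n$ be the truncation of $w$ to the frequencies $|\xi|\le n$. By \eqref{KPV}, $w_n\to w$ in $L^\infty_xL^2_t$, so the nonlinear terms of $w_n$ converge to those of $w$ as distributions. By \eqref{BQ}, \eqref{W2} and dominated convergence, $B(w_n,w_n)\to B(w,w)$ in $C(J;H^{-1})$. Thus $B(w,w)$ solves the linear system with zero data and with the nonlinear terms of $w$ as its source. Such a solution is unique in $C(J;H^{-1})$. Therefore $w\in X^b(J)$ solves \eqref{MB} if and only if $w=S(t)\phi+B(w,w)$.

\end{document}
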